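\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\oH}{\overline{\mathrm{H}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[The Garden of Eden theorem without irreducibility]{On the Garden of Eden theorem for reducible and non-complete symbolic algebraic varieties}
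\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an algebraic cellular automaton $\tau$ over an amenable group, whose alphabet is a variety $X$ over an algebraically closed field. Ceccherini-Silberstein, Coornaert, and Phung proved a Garden of Eden theorem for $\tau$ when $X$ is complete and irreducible. We extend it to all complete varieties: $\tau$ is surjective if and only if it is $(*)$-pre-injective and pre-injective on irreducible components. For projective $X$, the first condition can be replaced by a finiteness condition on fibers. Pre-injectivity alone implies surjectivity when $X$ is projective with trivial Albanese varieties. It does not do so in general. We give counterexamples over $\Z$ in which $X$ is a pair of complex lines, a pair of elliptic curves, or affine $4$-space in positive characteristic. This answers a question of Gromov in the negative.
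\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gromov's paper on symbolic algebraic varieties ends with a problem in two parts \cite[8.J]{gromov}. The first is to decide whether pre-injectivity implies surjectivity in the proalgebraic category. The second is to modify the definitions so that the converse holds. In this paper we show that the first implication fails in general, we prove it for a large class of reducible varieties, and we give a modification that yields an equivalence for every complete variety. We begin with the terminology (see also Section~\ref{sec:background}).

Let $G$ be a group and $A$ a set. The elements of $A^G$ are called \emph{configurations}, and $G$ acts on them by $(gc)(h)=c(g^{-1}h)$. A finite set $M\subset G$ and a map $\mu\colon A^M\to A$ determine a \emph{cellular automaton} $\tau\colon A^G\to A^G$ through the formula
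\[
\tau(c)(g)=\mu\big((g^{-1}c)\vert_M\big).
\]
One calls $M$ a \emph{memory set} and $\mu$ a \emph{local defining map}. Configurations that differ at only finitely many sites are \emph{almost equal}, and $\tau$ is \emph{pre-injective} if it is injective on each class of almost equal configurations. For finite $A$ and amenable $G$, pre-injectivity is equivalent to surjectivity. This is the classical Garden of Eden theorem, due to Moore \cite{moore} and Myhill \cite{myhill} for $\Z^d$ and to Ceccherini-Silberstein, Mach\`i, and Scarabotti \cite{cms} in general.

Throughout, $K$ is an algebraically closed field and a \emph{variety} is a non-empty scheme of finite type over $K$. If $X$ is a variety, $A=X(K)$, and $\mu$ comes from a morphism $X^M\to X$, then $\tau$ is an \emph{algebraic cellular automaton over $(G,X,K)$}. Following \cite{ccp}, we call $\tau$ \emph{$(*)$-pre-injective} if, for each finite $\Omega\subset G$, the only Zariski closed set $H\subset A^\Omega$ satisfying
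\begin{equation}\label{e:star}
\tau(H\times\{q\})=\tau(A^\Omega\times\{q\})\quad\text{for all }q\in A^{G\setminus\Omega}
\end{equation}
is $A^\Omega$ itself. This property is weaker than pre-injectivity.

For amenable $G$, two families of results are known. Ceccherini-Silberstein, Coornaert, and Phung \cite[Theorems~1.1 and~1.4]{ccp} showed that, if $X$ is complete and irreducible, then surjectivity is equivalent to $(*)$-pre-injectivity, and hence follows from pre-injectivity. Phung \cite{phung1,phung2} showed that pre-injectivity implies surjectivity, and proved a weak converse, when $X$ is an algebraic group and $\mu$ is a homomorphism. The linear case had been treated in \cite{linear}. As far as we know, the four questions that close \cite{ccp} have remained open.\footnote{Numbered references to \cite{ccp} follow its arXiv version.}

Let $(A_i)_{i\in S}$ be the irreducible components of $A$. The sets $A_s\coloneqq\prod_{g\in G}A_{s(g)}$, for $s\in S^G$, will be called the \emph{components} of $A^G$. We say that $\tau$ is
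\begin{itemize}
\item \emph{pre-injective on components} if, whenever $s,s'\in S^G$ are distinct and almost equal, no component contains both $\tau(A_s)$ and $\tau(A_{s'})$;
\item \emph{pre-finite} if its restriction to $A^\Omega\times\{q\}$ has finite fibers for every finite $\Omega\subset G$ and every $q\in A^{G\setminus\Omega}$.
\end{itemize}
Our first result removes irreducibility from the Garden of Eden theorem of \cite{ccp}.

\begin{theorem}\label{t:goe}
Let $G$ be an amenable group, $X$ a complete variety, and $\tau$ an algebraic cellular automaton over $(G,X,K)$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\tau$ is surjective;
\item $\tau$ is $(*)$-pre-injective and pre-injective on components.
\end{enumerate}
If $X$ is projective, they are also equivalent to:
\begin{enumerate}
\item[\rm(c)] $\tau$ is pre-finite and pre-injective on components.
\end{enumerate}
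\end{theorem}

For irreducible $X$ the condition on components is empty, and (a)$\iff$(b) is \cite[Theorem~1.4]{ccp}. For $\dim(X)=0$ one recovers the classical theorem, which is used in the proof. Condition (c) is new even in the irreducible case. There it shows that the modification sought by Gromov can simply be to replace ``one-to-one'' by ``finite-to-one''.

\begin{corollary}\label{c:prefinite}
If $G$ is amenable and $X$ is an irreducible projective variety, then an algebraic cellular automaton over $(G,X,K)$ is surjective if and only if it is pre-finite.
\end{corollary}

The Moore implication needs no hypothesis on $X$. The next statement extends \cite[Theorem~1.3]{ccp} and answers \cite[Question~2]{ccp}.

\begin{theorem}\label{t:moore}
Let $G$ be an amenable group and $X$ any variety. Every surjective algebraic cellular automaton over $(G,X,K)$ is $(*)$-pre-injective and pre-injective on components.
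\end{theorem}

The Myhill implication is more delicate, because a pre-injective automaton need not be pre-injective on components. Say that a projective variety $X$ has \emph{trivial Albanese varieties} if every morphism from $X_{\mathrm{red}}$ to an abelian variety is locally constant. This holds when all irreducible components of $X$ are unirational, whatever their dimensions and intersections. It also holds for every hypersurface of $\Proj^n$ with $n\geq3$ (Remark~\ref{r:albanese}).

\begin{theorem}\label{t:myhill}
Let $G$ be an amenable group and $\tau$ a pre-injective algebraic cellular automaton over $(G,X,K)$. Then $\tau$ is surjective in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $X$ is projective and has trivial Albanese varieties;
\item $K$ has characteristic $p>0$, both $X$ and $\mu$ are defined over $\overline{\F}_p$, and either $X$ is complete or $K$ is uncountable.
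\end{enumerate}
\end{theorem}

Some restriction is necessary. For instance, take $A=\{0,1\}\times\C$ and define $\tau\colon A^\Z\to A^\Z$ by
\[
\tau(b,y)(n)=(0,\;y_{n+1}-2y_n+b_n).
\]
This map is clearly not surjective, but it is pre-injective by the uniqueness of binary expansions. The same mechanism gives projective counterexamples and irreducible ones.

\begin{theorem}\label{t:counter}
Let $G$ be a group containing an element of infinite order. There is a pre-injective, non-surjective algebraic cellular automaton over $(G,X,K)$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $K$ has characteristic $0$ and $X=\A^1\sqcup\A^1$;
\item $K$ is not algebraic over a finite field and $X=\EE\sqcup\EE$, for a suitable elliptic curve $\EE$;
\item $K$ has characteristic $p>0$, $K\neq\overline{\F}_p$, and $X=\A^4$;
\item $K$ is countable and $X=\A^{63}$.
\end{enumerate}
\end{theorem}

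Thus the first part of Gromov's problem has a negative answer, already for $G=\Z$ and $K=\C$. Moreover, neither irreducibility nor completeness can be deleted from \cite[Theorem~1.1]{ccp}, which answers \cite[Question~1]{ccp}. We do not know an \emph{irreducible} counterexample over $\C$. Theorems~\ref{t:myhill}.(ii) and~\ref{t:counter}.(ii) determine the fields over which completeness alone is enough.

\begin{corollary}
Pre-injectivity implies surjectivity for all algebraic cellular automata over amenable groups and complete $K$-varieties if and only if $K$ is the algebraic closure of a finite field.
\end{corollary}

Finally, by adapting a construction of Bartholdi \cite{bartholdi}, we show that \cite[Theorem~1.1]{ccp} characterizes amenability. This answers \cite[Question~4]{ccp}.

\begin{theorem}\label{t:nonamenable}
For every non-amenable group $G$ and every $K$, there are an abelian variety $X$ and a pre-injective, non-surjective algebraic cellular automaton over $(G,X,K)$.
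\end{theorem}

Section~\ref{sec:background} fixes notation and gathers the tools. In Section~\ref{sec:components} we compare $\tau$ with an automaton on the finite alphabet $S$. The algebraic mean dimension used in \cite{ccp} only detects components of maximal dimension, so we work instead with the dimension of a random component. Section~\ref{sec:cohomology} derives pre-finiteness from a count of Betti numbers. Section~\ref{sec:loss} treats trivial Albanese varieties. The positive results are assembled in Section~\ref{sec:main}, where we also answer \cite[Question~3]{ccp} on base change. Theorems~\ref{t:counter} and~\ref{t:nonamenable} are proved in Section~\ref{sec:counter}, and Section~\ref{sec:questions} lists what remains open.

\section{Background material and preliminary results}\label{sec:background}

\subsection{Algebraic varieties}
Passing to $X_{\mathrm{red}}$ changes neither $A$ nor $\tau$. We therefore take all varieties to be reduced and identify them with their sets of $K$-points, with the Zariski topology. We freely use the following standard facts. Images of morphisms are constructible, and they are closed when source and target are complete. Morphisms do not raise dimension, and those with finite fibers preserve it. Products of irreducible varieties are irreducible. A proper closed subset of an irreducible variety has smaller dimension.

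Put $d(i)\coloneqq\dim(A_i)$ for $i\in S$. For finite $\Omega\subset G$, the irreducible components of $A^\Omega$ are the pairwise distinct sets
\[
A_u\coloneqq\prod_{g\in\Omega}A_{u(g)}\quad(u\in S^\Omega),
\qquad\text{and}\qquad
\dim(A_u)=\sum_{g\in\Omega}d(u(g)).
\]
The translates of $u\in S^\Omega$ and $H\subset A^\Omega$ by $t\in G$ are written $tu\in S^{t\Omega}$ and $tH\subset A^{t\Omega}$.

\begin{lemma}[{\cite[Lemma~6.3]{ccp}}]\label{l:chow}
Every irreducible complete variety $W$ has a closed subset $W'\subsetneq W$ such that $h(W')=Y$ for every surjective morphism $h\colon W\to Y$ with $\dim(Y)<\dim(W)$.
\end{lemma}

\subsection{Algebraic cellular automata}
Until the end of Section~\ref{sec:main}, $\tau$ is an algebraic cellular automaton over $(G,X,K)$. We enlarge its memory set so that $1_G\in M=M^{-1}$. For finite $\Omega\subset G$, put
\[
\Omega^+\coloneqq\Omega M,\qquad\Omega^-\coloneqq\{g\in G:gM\subset\Omega\}.
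\]
There is a morphism $\tau_\Omega\colon A^{\Omega^+}\to A^\Omega$ with $\tau_\Omega(c\vert_{\Omega^+})=\tau(c)\vert_\Omega$. For $q\in A^{G\setminus\Omega}$ we also have the morphism
\[
\tau_{\Omega,q}\colon A^\Omega\to A^{\Omega^+},\qquad x\mapsto\tau(x,q)\vert_{\Omega^+}.
\]
Outside $\Omega^+$, the configuration $\tau(x,q)$ does not depend on $x$.

\begin{remark}\label{r:induction}
If $G$ is a subgroup of $G'$, then $\mu$ also defines an automaton over $G'$, said to be \emph{induced} by $\tau$. It is a product of copies of $\tau$, one for each left coset of $G$. In particular, it is surjective, or pre-injective, exactly when $\tau$ is.
\end{remark}

The next lemma is a case of the closed image property of \cite{ccp-inj}. We recall the argument.

\begin{lemma}\label{l:closed}
Suppose that $X$ is complete or that $K$ is uncountable. Then $\tau$ is surjective if and only if $\tau_\Omega$ is surjective for every finite $\Omega\subset G$.
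\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, Remark~\ref{r:induction} allows us to assume that $M$ generates $G$. Call a set \emph{tame} if it is closed (when $X$ is complete) or constructible (otherwise). A decreasing sequence of non-empty tame sets has a common point. For closed sets this is Noetherianity. For constructible sets, the closures stabilize, and a variety over an uncountable $K$ is not a countable union of nowhere dense closed subsets.

Let $y\in A^G$ and $\Phi_n\coloneqq\tau_{M^n}^{-1}(y\vert_{M^n})\neq\varnothing$. For $m\geq n$, the projection $\Phi_{m,n}\subset\Phi_n$ of $\Phi_m$ is tame, so $\Phi'_n\coloneqq\bigcap_m\Phi_{m,n}$ is non-empty. Given $x\in\Phi'_n$, the sets of extensions of $x$ in $\Phi_{m,n+1}$ are non-empty, tame, and decreasing in $m$. So $x$ extends to a point of $\Phi'_{n+1}$. Successive extensions give a preimage of $y$.
\end{proof}

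\subsection{Amenable groups and packings}
When $G$ is amenable, we fix a F\o lner net, that is, a net of non-empty finite sets $F\subset G$ with $|Fg\,\triangle\,F|=o(|F|)$ for each $g\in G$. The words ``for large $F$'' and the symbol $o(\cdot)$ refer to this net. We have $|F^+\setminus F^-|=o(|F|)$, and $|F|\to\infty$ if $G$ is infinite.

\begin{lemma}\label{l:packing}
Let $G$ be amenable and let $E\subset G$ be finite and non-empty. For large $F$ there is a set $T\subset G$ with $|T|\geq|F|/(2|E|^2)$ such that the sets $tE$, $t\in T$, are pairwise disjoint and contained in $F^-$.
\end{lemma}

\begin{proof}
The set $F'\coloneqq\{g:gEM\subset F\}$ has $|F|-o(|F|)$ elements. Take $T\subset F'$ maximal such that the $tE$ are disjoint. Then $F'\subset TEE^{-1}$.
\end{proof}

We call $T$ an \emph{$E$-packing} of $F$, and the sets $tE$ its \emph{tiles}.

\subsection{Typical patterns}
Fix a pattern $u\in S^E$ and an $E$-packing $T$ of each large $F$. For $w\in S^F$, let $n_u(w)$ be the number of $t\in T$ with $w\vert_{tE}=tu$.

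\begin{lemma}\label{l:typical}
Suppose that $G$ is infinite and amenable. There is $\beta>0$ with the following property for large $F$. If $\kappa\colon S^F\to S^F$ is a map whose fibers have at most $|S|^{|F^+\setminus F|}$ elements, then some $w\in S^F$ satisfies
\[
n_u(w)\geq\beta|F|,\qquad n_u(\kappa(w))\geq\beta|F|,\qquad
|\dim(A_w)-\dim(A_{\kappa(w)})|\leq\beta|F|/2.
\]
\end{lemma}

\begin{proof}
Put $\beta\coloneqq|S|^{-|E|}/(4|E|^2)$ and let $\bar d$ be the average of $d$ over $S$. Call $w$ \emph{typical} if $n_u(w)\geq\beta|F|$ and $\dim(A_w)$ is within $\beta|F|/4$ of $\bar d|F|$.

Choose $w$ uniformly at random. Both $n_u(w)$ and $\dim(A_w)$ are sums of at most $|F|$ independent, uniformly bounded variables. The first has mean at least $2\beta|F|$ and the second has mean $\bar d|F|$. By Hoeffding's inequality \cite[Theorem~2.8]{blm}, $w$ is atypical with probability at most $3\exp(-\gamma|F|)$, where $\gamma>0$ does not depend on $F$. Hence $\kappa(w)$ is atypical with probability at most $3\exp(-\gamma|F|)\,|S|^{|F^+\setminus F|}$. Both bounds tend to $0$, so for large $F$ there is a $w$ such that $w$ and $\kappa(w)$ are typical.
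\end{proof}

\section{Irreducible components and surjectivity}\label{sec:components}

For $u\in S^M$, the set $\mu(A_u)$ is irreducible, so we may choose $\nu(u)\in S$ with $\mu(A_u)\subset A_{\nu(u)}$. The cellular automaton $\sigma\colon S^G\to S^G$ with local defining map $\nu$ satisfies
\[
\tau(A_s)\subset A_{\sigma(s)}\quad\text{for all }s\in S^G.
\]
We call $\sigma$ a \emph{shadow} of $\tau$. Phung \cite{phung2} uses the analogous automaton on connected components. Unlike that one, a shadow may depend on choices. If $\tau$ is pre-injective on components, then every shadow is pre-injective.

\begin{definition}
We call $\tau$ \emph{non-collapsing} if, for every finite $\Omega\subset G$ and every $u\in S^\Omega$, there is $q\in A^{G\setminus\Omega}$ with $\dim(\tau_{\Omega,q}(A_u))=\dim(A_u)$.
\end{definition}

\begin{lemma}\label{l:noncollapsing}
If $\tau$ is pre-finite, or if $X$ is complete and $\tau$ is $(*)$-pre-injective, then $\tau$ is non-collapsing.
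\end{lemma}

\begin{proof}
The first case is immediate. In the second, suppose that $\dim(\tau_{\Omega,q}(A_u))<\dim(A_u)$ for all $q$. Lemma~\ref{l:chow} provides a closed set $W'\subsetneq A_u$ with $\tau_{\Omega,q}(W')=\tau_{\Omega,q}(A_u)$ for all $q$. The union of $W'$ and the other irreducible components of $A^\Omega$ is then a proper closed subset satisfying \eqref{e:star}, a contradiction.
\end{proof}

\begin{proposition}\label{p:sufficient}
Let $G$ be amenable and $X$ complete. If $\tau$ is non-collapsing and has a pre-injective shadow $\sigma$, then $\tau$ is surjective.
\end{proposition}

\begin{proof}
Both hypotheses pass to the induced automaton over $G\times\Z$, so we may assume that $G$ is infinite. Suppose that $\tau$ is not surjective. By Lemma~\ref{l:closed}, there is a finite $E$ for which the closed set $\Gamma\coloneqq\tau_E(A^{E^+})$ differs from $A^E$. Choose $u\in S^E$ with $A_u\not\subset\Gamma$, and let $T$ be an $E$-packing of a large $F$.

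Extend each $w\in S^F$ to $\tilde w\in S^G$ by one fixed symbol. The configurations $\sigma(\tilde w)$ are pairwise distinct and agree outside $F^+$. Hence Lemma~\ref{l:typical} applies to $\kappa(w)\coloneqq\sigma(\tilde w)\vert_F$. Let $w$ be the pattern it provides, and put $v\coloneqq\kappa(w)$. Choose $q$ with $\dim(\tau_{F,q}(A_w))=\dim(A_w)$.

Every $y\in\tau_{F,q}(A_w)$ satisfies $y(g)\in A_{v(g)}$ for $g\in F^-$. On each of the $n_u(v)$ tiles where $v$ equals $tu$, we also have $y\vert_{tE}\in t(\Gamma\cap A_u)$, and this set has dimension less than $\dim(A_u)$. Therefore
\begin{align*}
\dim(A_w)&\leq\dim(A_v)-n_u(v)+|F^+\setminus F^-|\dim(X)\\
&\leq\dim(A_w)-\beta|F|/2+o(|F|),
\end{align*}
which is impossible for large $F$.
\end{proof}

\begin{proposition}\label{p:necessary}
Let $G$ be amenable and $X$ arbitrary. If $\tau$ is surjective, then it is pre-injective on components and $(*)$-pre-injective.
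\end{proposition}

\begin{proof}
A failure of either conclusion persists for the induced automaton over $G\times\Z$. So we may again assume that $G$ is infinite.

We start with a construction. Let $F$ be finite and let $W\subset A^{F^+}$ be closed, with $\tau_F(W)=A^F$. The images of the finitely many irreducible components of $W$ cover $A^F$. So, for each $v\in S^F$, one of these components, say $W_v$, has an image whose closure contains $A_v$. Choose $w_v\in S^{F^+}$ with $W_v\subset A_{w_v}$. Since $A_v$ is a maximal irreducible set,
\begin{equation}\label{e:dominate}
\overline{\tau_F(W_v)}=\overline{\tau_F(A_{w_v})}=A_v.
\end{equation}
In particular $v\mapsto w_v$ is injective, and Lemma~\ref{l:typical} applies to $\kappa(v)\coloneqq w_v\vert_F$.

First take $W=A^{F^+}$, and let $\sigma$ be a shadow. By \eqref{e:dominate}, every extension $s$ of $w_v$ satisfies $\sigma(s)\vert_F=v$. Thus $\sigma$ is surjective by compactness of $S^G$, and pre-injective by the classical Garden of Eden theorem.

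Let $u\in S^M$. By Lemma~\ref{l:typical}, for large $F$ some $w_v$ equals $tu$ on a tile $tM$. Projecting \eqref{e:dominate} to the coordinate $t$, we see that $\mu(A_u)$ is dense in $A_{v(t)}$. So $\mu(A_u)$ lies in only one irreducible component of $A$. As $u$ is arbitrary, $A_{\sigma(s)}$ is the only component containing $\tau(A_s)$, for each $s\in S^G$. Since $\sigma$ is pre-injective, $\tau$ is pre-injective on components.

Now suppose that a closed set $H\subsetneq A^\Omega$ satisfies \eqref{e:star}. Choose $u\in S^\Omega$ with $A_u\not\subset H$, take an $\Omega$-packing $T$ of a large $F$, and put
\[
W\coloneqq\{x\in A^{F^+}:x\vert_{t\Omega}\in tH\text{ for all }t\in T\}.
\]
By \eqref{e:star}, any configuration can be modified on one tile after another, without changing its image, until its restriction to $F^+$ lies in $W$. Hence $\tau_F(W)=A^F$ and the construction applies to $W$. On each tile where $w_v$ equals $tu$, the set $W_v$ projects into $t(H\cap A_u)$. It follows from \eqref{e:dominate} that, for all $v\in S^F$,
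\[
\dim(A_v)\leq\dim(W_v)\leq\dim(A_{\kappa(v)})-n_u(\kappa(v))+|F^+\setminus F|\dim(X).
\]
For the pattern $v$ given by Lemma~\ref{l:typical}, this yields $\beta|F|/2\leq o(|F|)$, a contradiction.
\end{proof}

\section{Cohomology and pre-finiteness}\label{sec:cohomology}

A surjective endomorphism of a smooth projective variety is finite, because it acts bijectively on cohomology (see e.g.~\cite{beauville}). We give an asymptotic version of this classical argument, which also allows singularities.

Fix a prime $\ell$ invertible in $K$, and write $\mathrm{H}(V)$ for the total \'etale cohomology of a projective variety $V$ with coefficients in $\Q_\ell$. It is finite-dimensional and satisfies the K\"unneth formula. A \emph{smooth cover} of $V$ is a surjective morphism $\tilde V\to V$ with $\tilde V$ smooth and projective, possibly disconnected. Smooth covers exist by de Jong's theorem \cite[Theorem~4.1]{dejong}. We also use the fact that a surjective morphism between smooth projective varieties induces an injection on cohomology \cite[Proposition~1.2.4]{kleiman-cycles}. Define
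\[
\oH(V)\coloneqq\mathrm{H}(V)/\ker\big(\mathrm{H}(V)\to\mathrm{H}(\tilde V)\big).
\]

\begin{lemma}\label{l:pure}
The graded space $\oH(V)$ does not depend on the smooth cover and is contravariant in $V$. Surjective morphisms induce injective maps, and $\oH(V\times V')=\oH(V)\otimes\oH(V')$.
\end{lemma}

\begin{proof}
Two smooth covers are dominated by a smooth cover of their fibered product, so they define the same kernel. Given $f\colon V'\to V$, a smooth cover of $V'\times_V\tilde V$ is a smooth cover of $V'$ that maps to $\tilde V$. Hence $f^*$ passes to the quotients. If $f$ is surjective, a smooth cover of $V'$ is also one of $V$, which gives injectivity. The last assertion follows from the K\"unneth formula, since a product of smooth covers is a smooth cover.
\end{proof}

\begin{proposition}\label{p:prefinite}
Let $G$ be amenable and $X$ projective. If $\tau$ is surjective, then it is pre-finite.
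\end{proposition}

\begin{proof}
Suppose that some $\tau_{\Omega,q}$ has an infinite fiber. This fiber contains an irreducible projective curve, with normalization $C$. Put $E\coloneqq\Omega M^2$, and let $j\colon C\to A^E$ be the non-constant morphism obtained by filling $E\setminus\Omega$ with the values of $q$.

For every $q'\in A^{G\setminus E}$, the configuration $\tau(j(x),q')$ is independent of $x\in C$. Indeed, if $g\in\Omega M$, then $gM\subset E$, so the value at $g$ is a coordinate of $\tau_{\Omega,q}$. If $g\notin\Omega M$, then $gM$ does not meet $\Omega$.

Let $\omega\colon\oH(A^E)\to\mathrm{H}^2(C)\cong\Q_\ell$ be the degree $2$ part of $j^*$. It is non-zero on an ample class. With $b\coloneqq\dim\oH(A)\geq1$, its kernel is therefore a graded subspace of dimension $b^{|E|}-1$.

Let $T$ be an $E$-packing of a large $F$. For $t\in T$, denote by $j_t$ and $\omega_t$ the translates of $j$ and $\omega$. By the above, the composite
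\[
C\times A^{F^+\setminus tE}\xrightarrow{\ j_t\times\Id\ }A^{F^+}\xrightarrow{\ \tau_F\ }A^F
\]
factors through the second projection. Thus $(\omega_t\otimes\Id)\circ\tau_F^*=0$ for all $t\in T$, that is,
\[
\tau_F^*\,\oH(A^F)\subset\Big(\bigotimes_{t\in T}\ker\omega_t\Big)\otimes\oH(A^{F^+\setminus TE}).
\]
As $\tau_F$ is surjective, $\tau_F^*$ is injective by Lemma~\ref{l:pure}. Comparing dimensions gives
\[
1\leq b^{|F^+\setminus F|}\,(1-b^{-|E|})^{|T|}.
\]
This fails for large $F$, since $|F^+\setminus F|=o(|F|)$ and $|T|\geq|F|/(2|E|^2)$.
\end{proof}

\section{Dimension loss and pre-injectivity}\label{sec:loss}

In this section $G$ is amenable, $X$ is projective with trivial Albanese varieties, $\tau$ is pre-injective, and $\sigma$ is a fixed shadow. The main difficulty is that $\tau$ might send a component into one of larger dimension. We measure this by a local quantity, the loss, and prove that the loss vanishes by a count modeled on low-temperature estimates in statistical mechanics.

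\subsection{Splitting the local defining map}
The next lemma is a variant of the classical description of line bundles on a product.

\begin{lemma}\label{l:split}
For each $u\in S^M$ there are irreducible projective varieties $Z_m$, surjective morphisms $\pi_m\colon A_{u(m)}\to Z_m$ $(m\in M)$, and a finite morphism $\varphi\colon\prod_mZ_m\to A$ such that $\mu\vert_{A_u}=\varphi\circ\prod_m\pi_m$.
\end{lemma}

\begin{proof}
Let $C_m$ be the connected component of $X$ containing $A_{u(m)}$. Every morphism from $C_m$ to a smooth connected algebraic group is constant. Indeed, by Chevalley's structure theorem \cite{conrad}, the group is an extension of an abelian variety by an affine group. The composite to the abelian variety is constant by hypothesis. So the connected projective variety $C_m$ maps into an affine variety, and hence to a point.

Let $\LL$ be a line bundle on $\prod_mC_m$. Fix $m$, and let $C'$ be the product of the other factors. As $C'$ is connected, reduced, and projective, the functor $V\mapsto\Pic(V\times C')/\Pic(V)$ is represented by a group scheme $\Pic_{C'}$ locally of finite type over $K$ (see \cite{kleiman-picard}). The bundle $\LL$ defines a morphism from $C_m$ into a translate of $(\Pic^0_{C'})_{\mathrm{red}}$, which must be constant. Hence $\LL$ is the exterior product of line bundles on $C_m$ and $C'$. By induction, $\LL\cong\boxtimes_m\LL_m$ for some line bundles $\LL_m$ on $C_m$.

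Embed $X$ in $\Proj^N$ and take $\LL=\mu^*\OO(1)$. Each $\LL_m$ is a restriction of $\LL$ to a slice, so it is globally generated. Let $\pi_m$ be the morphism defined by its complete linear system. By the K\"unneth formula, the complete linear system of $\LL$ defines $\prod_m\pi_m$ followed by the Segre embedding. The $N+1$ sections defining $\mu$ are thus linear forms without common zero on the Segre image of $\prod_m\pi_m(C_m)$. They define a morphism $\varphi$ on this product with $\mu=\varphi\circ\prod_m\pi_m$. It is finite because $\varphi^*\OO(1)$ is ample. It remains to restrict to $Z_m\coloneqq\pi_m(A_{u(m)})$.
\end{proof}

\begin{remark}\label{r:albanese}
A reduced projective variety $V$ with $H^1(V,\OO_V)=0$ has trivial Albanese varieties. Indeed, a morphism from $V$ to an abelian variety $B$ that is not locally constant is non-constant on some smooth connected projective curve $C\to V$. Then $\Pic^0_B\to\Pic^0_C$ is non-zero. But this map factors through $\Pic^0_V$, whose tangent space is $H^1(V,\OO_V)$. The remark applies to all reduced hypersurfaces of $\Proj^n$, $n\geq3$.
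\end{remark}

\subsection{Loss and energy}
Fix a factorization as in Lemma~\ref{l:split} for each $u\in S^M$. Let $s\in S^G$. For $g\in G$ and $h=gm\in gM$, write $Z_{g,h}$, $\pi_{g,h}$, $\varphi_g$ for the data $Z_m$, $\pi_m$, $\varphi$ attached to $(g^{-1}s)\vert_M$. Put $r_s(g,h)\coloneqq\dim(Z_{g,h})$. We obtain morphisms
\[
\iota_h\coloneqq(\pi_{g,h})_{g\in hM}\colon A_{s(h)}\to\prod_{g\in hM}Z_{g,h},
\qquad
\varphi_g\colon\prod_{h\in gM}Z_{g,h}\to A_{\sigma(s)(g)},
\]
and, for $c\in A_s$,
\begin{equation}\label{e:factor}
\tau(c)(g)=\varphi_g\big((\pi_{g,h}(c(h)))_{h\in gM}\big).
\end{equation}
By \eqref{e:factor}, $\tau(c)$ depends on $c(h)$ only through $\iota_h(c(h))$. Pre-injectivity therefore forces each $\iota_h$ to be injective. Define the \emph{loss} of $s$ at $g$ by
\[
\delta_s(g)\coloneqq\Big[\sum_{h\in gM}r_s(h,g)-d(s(g))\Big]+\Big[d(\sigma(s)(g))-\sum_{h\in gM}r_s(g,h)\Big].
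\]
It depends only on $(g^{-1}s)\vert_{M^2}$. Both brackets are non-negative, because $\iota_g$ is injective and $\varphi_g$ is finite. All the varieties involved are irreducible and projective. Hence $\iota_g$ and $\varphi_g$ are surjective when $\delta_s(g)=0$.

\begin{lemma}\label{l:lift}
Let $c\in A_s$, $y\in A_{\sigma(s)}$, and $D\coloneqq\{g\in G:y(g)\neq\tau(c)(g)\}$. If $\delta_s$ vanishes on $DM$, then $y=\tau(c')$ for some $c'\in A_s$ that agrees with $c$ outside $DM$.
\end{lemma}

\begin{proof}
For $g\notin D$, put $z_{g,h}\coloneqq\pi_{g,h}(c(h))$. For $g\in D$, choose $(z_{g,h})_{h\in gM}$ in $\varphi_g^{-1}(y(g))$. For $h\in DM$, choose $c'(h)$ with $\iota_h(c'(h))=(z_{g,h})_{g\in hM}$. For $h\notin DM$, the same equation holds with $c'(h)\coloneqq c(h)$. Now apply \eqref{e:factor}.
\end{proof}

The \emph{energy} of $i\in S$ is the integer $e(i)\coloneqq\dim(X)-d(i)\geq0$. The energy $e(s)$ of a pattern or configuration $s$ is the sum of the energies of its symbols. Fix a constant configuration $\mathbf{o}\in S^G$ of energy $0$.

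\begin{lemma}\label{l:energy}
We have $\delta_{\mathbf o}=0$ and $e(\sigma(\mathbf o))=0$. If $s$ is almost equal to $\mathbf o$, then
\[
e(s)-e(\sigma(s))=\sum_{g\in G}\delta_s(g).
\]
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{e:flow}
\delta_s(g)=e(s(g))-e(\sigma(s)(g))+\sum_{h\in gM}\big(r_s(h,g)-r_s(g,h)\big).
\end{equation}
For $s=\mathbf o$ the last sum is zero, since $r_{\mathbf o}(g,h)$ depends only on $g^{-1}h$ and $M=M^{-1}$. So $0\leq\delta_{\mathbf o}(g)=-e(\sigma(\mathbf o)(g))\leq0$. For general $s$ we may thus replace $r_s$ by $r_s-r_{\mathbf o}$ in \eqref{e:flow}. This difference has finite support when $s$ is almost equal to $\mathbf o$, and its contributions cancel when we sum over $g$.
\end{proof}

\subsection{Vanishing of the loss}
For each $i\in S$, fix a point $a_i\in A_i$ that lies on no other irreducible component. For $s\in S^G$, define $a_s\in A_s$ by $a_s(g)\coloneqq a_{s(g)}$.

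\begin{proposition}\label{p:noloss}
We have $\delta_s(g)=0$ for all $s\in S^G$ and $g\in G$.
\end{proposition}

\begin{proof}
Suppose not. Among the patterns in $S^{M^2}$ with positive loss at $1_G$, choose one of least energy $k$, and extend it by $\mathbf o$ to a configuration $s^*$. The loss of $s^*$ vanishes outside $M^4$. By Lemma~\ref{l:energy}, the integer $j\coloneqq e(\sigma(s^*))$ satisfies
\[
0\leq j<k,\qquad\sum_{g\in M^4}\delta_{s^*}(g)=k-j.
\]

Put $E\coloneqq M^6$ and let $T$ be an $E$-packing of a large $F$. Call a pair $(U,s^\circ)$ \emph{admissible} if $U\subset T$ and $s^\circ\in S^G$ satisfies the following two conditions:
\begin{itemize}
\item $s^\circ$ agrees with $\mathbf o$ on $UE$ and outside $F$;
\item $s^\circ$ has energy less than $k$ on $gM^2$, for every $g\in G$.
\end{itemize}
To such a pair we attach the configuration $s$ that equals $ts^*$ on $tE$ for each $t\in U$, and equals $s^\circ$ elsewhere. The pair can be recovered from $s$, because $U$ is the set of $t\in T$ such that $s$ has energy $k$ on $tM^2$.

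If $g\notin UM^4$, then $s=s^\circ$ on $gM^2$, so $\delta_s(g)=0$ by the minimality of $k$. If $g\in tM^4$ with $t\in U$, then $gM^2\subset tE$, so $\delta_s(g)=\delta_{s^*}(t^{-1}g)$. Since $e(s)=e(s^\circ)+k|U|$, Lemma~\ref{l:energy} gives
\begin{equation}\label{e:image-energy}
e(\sigma(s))=e(s^\circ)+j|U|.
\end{equation}

We claim that $\sigma$ is injective on the configurations attached to admissible pairs. Let $s,s'$ be two of them, with sets $U,U'$, and assume that $\sigma(s)=\sigma(s')$. Let $y\in A_{\sigma(s)}$ be equal to $\tau(a_{s'})$ on $(U'\setminus U)M^5$ and to $\tau(a_s)$ elsewhere. The loss of $s$ vanishes on $(U'\setminus U)E$. So Lemma~\ref{l:lift} gives $c\in A_s$ with $\tau(c)=y$ and $c=a_s$ outside $(U'\setminus U)E$.

Next, consider the finite set $D'$ on which $y$ differs from $\tau(a_{s'})$. It misses $(U'\setminus U)M^5$ by construction. It also misses $(U'\cap U)M^5$, because $a_s=a_{s'}$ on $(U'\cap U)E$. Hence $D'M$ misses $U'M^4$, and Lemma~\ref{l:lift} gives $c'\in A_{s'}$, almost equal to $a_{s'}$, with $\tau(c')=y$. Now $c$ and $c'$ are almost equal, so $c=c'$. For $g\notin(U'\setminus U)E$ we obtain $a_{s(g)}\in A_{s'(g)}$, that is, $s(g)=s'(g)$. By symmetry, $s=s'$ outside $(U\setminus U')E$ as well. These two exceptional sets are disjoint, so $s=s'$. This proves the claim.

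We now count. For $0<\lambda<1$, put $P\coloneqq\sum_{i\in S}\lambda^{e(i)}$, so that $1\leq P\leq|S|$. All the configurations $\sigma(s)$ above agree with $\sigma(\mathbf o)$ outside $F^+$. The claim and \eqref{e:image-energy} therefore give
\begin{equation}\label{e:upper}
\sum_{(U,s^\circ)\text{ admissible}}\lambda^{j|U|+e(s^\circ)}\leq P^{|F^+|}.
\end{equation}

For a lower bound, put $N\coloneqq|S|^{|M^2|}$ and assume that $N\lambda^k<1$. Fix $U\subset T$. Draw the symbols $s^\circ(g)$, for $g\in F\setminus UE$, independently with law $i\mapsto\lambda^{e(i)}/P$, and set $s^\circ=\mathbf o$ elsewhere. Consider the event that $s^\circ$ has energy less than $k$ on $gM^2$. It is certain if $g\notin FM^2$. In any case its probability is at least $1-N\lambda^k$, because each pattern of energy at least $k$ occurs with probability at most $\lambda^k$.

These events are decreasing in the independent real variables $e(s^\circ(h))$. By Harris's inequality \cite[Theorem~2.15]{blm}, the probability of their intersection is at least the product of their probabilities. Thus
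\[
\sum_{s^\circ:\,(U,s^\circ)\text{ admissible}}\lambda^{e(s^\circ)}
\geq P^{|F|-|U||E|}\,(1-N\lambda^k)^{|FM^2|}.
\]
Multiply by $\lambda^{j|U|}$, sum over $U\subset T$, and compare with \eqref{e:upper}. Since $P\leq|S|$, we get
\[
\big(1+\lambda^j|S|^{-|E|}\big)^{|T|}\,(1-N\lambda^k)^{|FM^2|}\leq|S|^{|F^+\setminus F|}.
\]
Taking logarithms, dividing by $|F|$, and passing to the limit along the F\o lner net yields
\[
\frac{1}{2|E|^2}\log\big(1+\lambda^j|S|^{-|E|}\big)+\log(1-N\lambda^k)\leq0.
\]
As $j<k$, this is false for small $\lambda$.
\end{proof}

\begin{proposition}\label{p:albanese}
Under the hypotheses of this section, $\tau$ is surjective.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:noloss}, Lemma~\ref{l:lift} applies without restriction. In particular, $\tau(A_s)=A_{\sigma(s)}$ for all $s\in S^G$.

Let $s,s'$ be almost equal, with $\sigma(s)=\sigma(s')$. Since $\tau(a_s)$ and $\tau(a_{s'})$ are almost equal, Lemma~\ref{l:lift} gives $c'\in A_{s'}$, almost equal to $a_{s'}$, with $\tau(c')=\tau(a_s)$. Pre-injectivity gives $a_s=c'\in A_{s'}$, so $s=s'$. Thus $\sigma$ is pre-injective, and hence surjective by the classical Garden of Eden theorem. The image of $\tau$ therefore contains every component of $A^G$.
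\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{t:goe} and~\ref{t:moore}]
Theorem~\ref{t:moore} is Proposition~\ref{p:necessary}, and it contains the implication (a)$\implies$(b) of Theorem~\ref{t:goe}. Together with Proposition~\ref{p:prefinite}, it gives (a)$\implies$(c) when $X$ is projective. Conversely, assume (b) or (c). Then every shadow of $\tau$ is pre-injective, and $\tau$ is non-collapsing by Lemma~\ref{l:noncollapsing}. So (a) holds by Proposition~\ref{p:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:myhill}]
Case (i) is Proposition~\ref{p:albanese}. For case (ii) we use the finite field method of Ax \cite{ax}. The variety $X$ and the morphism $\mu$ descend to a model $X_0$ over a finite field. For each finite extension $\F$ of that field, $\tau$ restricts to a pre-injective cellular automaton on $X_0(\F)^G$. This restriction is surjective by the classical theorem.

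Hence, for finite $\Omega\subset G$, the morphism $X_0^{\Omega^+}\to X_0^\Omega$ is surjective on $\overline{\F}_p$-points. Its image is constructible, so it is a surjective morphism of schemes. It remains surjective after base change to $K$. Thus every $\tau_\Omega$ is surjective, and Lemma~\ref{l:closed} applies.
\end{proof}

The last step also shows that amenability is not needed in \cite[Theorem~7.2]{ccp}, which answers \cite[Question~3]{ccp}.

\begin{proposition}
Let $G$ be any group, $X$ a complete variety, and $L$ an algebraically closed extension of $K$. An algebraic cellular automaton over $(G,X,K)$ is surjective if and only if its base change to $L$ is surjective.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:closed}, surjectivity over either field means that all the morphisms $X^{\Omega^+}\to X^\Omega$ are surjective over that field. Surjectivity of a morphism is preserved and reflected by field extensions.
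\end{proof}

\section{Counterexamples}\label{sec:counter}

By Remark~\ref{r:induction}, it suffices to prove Theorem~\ref{t:counter} for $G=\Z$. In the first three cases, a non-surjective map $\psi$ discards a finite amount of information at each site, and a linear recursion on a second coordinate stores that information.

\begin{lemma}\label{l:store}
Let $B$ be a variety, $Y$ a commutative algebraic group, $\theta$ an endomorphism of $Y$, and $D$ a subset of $Y$. Let $\psi\colon B\to B$ and $h\colon B\to Y$ be morphisms. Assume that:
\begin{enumerate}[\rm(1)]
\item $\psi$ is not surjective, but $(\psi,h)\colon B\to B\times Y$ is injective;
\item $h(b)-h(b')\in D$ whenever $\psi(b)=\psi(b')$;
\item a finite sum $\sum_{i\geq0}\theta^i(\varepsilon_i)$ with $\varepsilon_i\in D$ vanishes only if all $\varepsilon_i$ vanish.
\end{enumerate}
Then the algebraic cellular automaton over $(\Z,B\times Y,K)$ given by
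\[
\tau(b,y)(n)\coloneqq\big(\psi(b_n),\;y_{n+1}-\theta(y_n)+h(b_n)\big)
\]
is pre-injective and not surjective.
\end{lemma}

\begin{proof}
It is not surjective because $\psi$ is not. Suppose that $(b,y)$ and $(b',y')$ have the same image and agree for $|n|\geq N$. Put $\Delta_n\coloneqq y_n-y'_n$ and $\varepsilon_n\coloneqq h(b_n)-h(b'_n)$. Then $\varepsilon_n\in D$ by (2), and $\Delta_{n+1}=\theta(\Delta_n)-\varepsilon_n$. Since $\Delta_{-N}=\Delta_N=0$, we find
\[
\sum_{n=-N}^{N-1}\theta^{N-1-n}(\varepsilon_n)=0.
\]
By (3), all $\varepsilon_n$ vanish. Hence $b=b'$ by (1), and $y=y'$ by the recursion.
\end{proof}

We begin with cases (i) and (ii) of Theorem~\ref{t:counter}.

\begin{example}\label{ex:two}
Let $Y$ be a commutative algebraic group with a point $a$ of infinite order. Take
\[
B=\{0,1\},\qquad\psi(b)=0,\qquad h(b)=ba,\qquad\theta(y)=2y,\qquad D=\{0,\pm a\}.
\]
Conditions (1) and (2) are clear. For (3), consider a sum $\sum_i2^in_i$ with $n_i\in\{0,\pm1\}$ not all zero. Its top non-zero term is larger in absolute value than the sum of the others, so the sum is not $0$. Lemma~\ref{l:store} thus applies, with $X=Y\sqcup Y$.

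In characteristic $0$ we may take $Y=\A^1$ and $a=1$. We may also take the elliptic curve $y^2=x^3-2$ and $a=(3,5)$. This point has infinite order by the Nagell--Lutz theorem, since $2a$ has abscissa $129/100$. If $K$ has characteristic $p$ and $K\neq\overline{\F}_p$, take an elliptic curve defined over $\overline{\F}_p$ and a point $a$ with transcendental abscissa. It has infinite order because all torsion points are defined over $\overline{\F}_p$.
\end{example}

Example~\ref{ex:two} shows that the condition on components cannot be dropped from Theorem~\ref{t:goe}, even for pre-injective $\tau$. It shows the same for the Albanese condition in Theorem~\ref{t:myhill}.(i). Since $Y\sqcup Y$ is the algebraic group $\Z/2\Z\times Y$, it also shows that Phung's Myhill theorem \cite{phung2} does not extend from homomorphisms to morphisms.

On an irreducible $B$ there is no non-trivial locally constant function to serve as $h$. For case (iii) we use instead the Artin--Schreier coordinate $z$ on the Danielewski surface $z^p-z=\xi y$.

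\begin{example}\label{ex:affine}
Let $K$ have characteristic $p>0$, and let $\theta\in K$ be transcendental over $\F_p$. On $B=\A^3$, with coordinates $(x,u,v)$, consider the polynomials
\[
y\coloneqq x^{p-1}u^p-u,\qquad z\coloneqq xu+yv,\qquad\xi\coloneqq x+y^{p-1}v^p-v.
\]
They satisfy
\begin{equation}\label{e:as}
(xu)^p-xu=xy,\qquad z^p-z=xy+y^pv^p-yv=\xi y.
\end{equation}
Take $Y=\A^1$, with $\theta$ acting by multiplication, and put
\[
\psi\coloneqq(\xi,\,y,\,v-z),\qquad h\coloneqq z,\qquad D\coloneqq\F_p.
\]
Condition (3) is the transcendence of $\theta$. Condition (2) holds because $\psi$ determines $z^p-z$, by \eqref{e:as}.

Let us check (1). The values of $\psi$ and $h$ determine $\xi,y,z,v$. They therefore determine $x=\xi-y^{p-1}v^p+v$ and $xu=z-yv$. This gives $u$ if $x\neq0$, while $u=-y$ if $x=0$. So $(\psi,h)$ is injective.

Suppose now that $\psi(x,u,v)=(0,1,-1)$. Then $y=1$, and so $xu=z-v=1$. The first identity in \eqref{e:as} gives $x=0$, which contradicts $xu=1$. So $\psi$ is not surjective, and Lemma~\ref{l:store} applies with $X=\A^4$.
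\end{example}

Case (iv) has a different source, namely the failure of Lemma~\ref{l:closed} over countable fields. For $K=\overline{\F}_p$, it shows that the last hypothesis in Theorem~\ref{t:myhill}.(ii) is needed.

\begin{example}\label{ex:countable}
Let $K$ be countable. Let $\mathcal P\cong\A^{60}$ be the space of polynomial maps $K^3\to K^3$ of degree at most $3$, and put $X\coloneqq\mathcal P\times\A^3$. Define
\[
\tau(f,v)(n)\coloneqq\big(f_n,\;v_{n+1}-f_n(v_n)\big).
\]
The image determines $f$, and together with $v_n$ it determines $v_{n+1}$. So $\tau$ is pre-injective.

Let $\Sigma$ be the monoid generated under composition by the elements of $\mathcal P$ with finite fibers. Consider the pairs $(P,Q)\in K[x]^2$ such that the map $(x,y+P(x),z+Q(x))$ is a unit of $\Sigma$. They form an additive group containing the constant pairs. Conjugation by the units $(x,y+xz,z)$ and $(x,y,z+xy)$ sends $(P,Q)$ to $(P+xQ,Q)$ and $(P,Q+xP)$ respectively. By induction on the degree, this group is all of $K[x]^2$.

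Now let $R\subset K^3$ be finite. After a linear change of coordinates, $x$ is injective on $R$. By Lagrange interpolation, some unit $\alpha\in\Sigma$ therefore maps the $x$-axis onto a curve containing $R$. Next, consider
\[
\Phi(x,y,z)\coloneqq\big(x,\;yz-1,\;y(yz-1)+z\big),
\]
which is built from a well-known map of the plane onto the punctured plane. Its fiber over $(x,a,b)$ is given by $z=b-ay$ and $ay^2-by+a+1=0$. This fiber is always finite, and it is empty if $a=b=0$. Hence $\alpha\circ\Phi$ is an element of $\Sigma$ whose image misses $R$.

Enumerate $K^3=\{q_1,q_2,\dots\}$. Choose inductively $\gamma_k\in\Sigma$ whose image misses the finite set $(\gamma_1\circ\dots\circ\gamma_{k-1})^{-1}(q_k)$. Write each $\gamma_k$ as a non-empty word in the generators, and concatenate these words to get a sequence $f_{-1},f_{-2},\dots$ in $\mathcal P$. Put $f_n\coloneqq\Id$ for $n\geq0$. If $\tau(f,v)=(f,0)$, then $v_0=f_{-1}\circ\dots\circ f_{-r}(v_{-r})$ for all $r\geq1$. So $v_0$ lies in the image of $\gamma_1\circ\dots\circ\gamma_k$, and $v_0\neq q_k$, for every $k$. This is absurd, so $\tau$ is not surjective.
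\end{example}

This completes the proof of Theorem~\ref{t:counter}. The last example proves Theorem~\ref{t:nonamenable}. Its combinatorics is that of Bartholdi \cite[Section~2]{bartholdi}, who uses generic matrices over a large finite field. An abelian variety has torsion at infinitely many primes, so we replace his matrices by Vandermonde matrices whose determinants are cyclotomic units.

\begin{example}\label{ex:nonamenable}
Let $G$ be non-amenable. By F\o lner's criterion, there are $\varepsilon>0$ and a finite $D_0\subset G$ with $|FD_0|\geq(1+\varepsilon)|F|$ for all finite $F\subset G$. A high enough power $D$ of $D_0$, of cardinality $N$, then satisfies
\[
|FD|\geq(2+\log N)|F|\quad\text{for all finite }F\subset G.
\]
Let $\mathcal Y$ be the set of pairs $y=(\pi,J_y)$, where $\pi$ is a permutation of $D$ and $J_y$ is an orbit of $\pi$. Two elementary counts, carried out in the proof of \cite[Lemma~2.1]{bartholdi}, give the following. First, $|\mathcal Y|\leq N!\,(1+\log N)$. Second, for $m\in I\subset D$, exactly $N!/|I|$ elements $y$ satisfy $J_y\cap I=\{m\}$. Put $n\coloneqq|\mathcal Y|+1\leq N!\,(2+\log N)$.

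Let $\ell$ be a large prime, $\zeta\in\C$ a primitive $\ell$-th root of unity, and $R\coloneqq\Z[\zeta]$. The difference of any two of the elements $(\zeta^i-1)/(\zeta-1)$, $0\leq i<\ell$, is a unit of $R$. Assign distinct elements $u_{y,m}$ of this list to the pairs $(y,m)$ with $m\in J_y$.

Let $\EE$ be an elliptic curve over $K$. The ring $R$ acts by endomorphisms on the abelian variety $B\coloneqq\EE\otimes_\Z R\cong\EE^{\ell-1}$. Put $X\coloneqq B^n$, and define $L_{y,m}\colon X\to B$ by
\[
L_{y,m}(x_0,\dots,x_{n-1})\coloneqq\sum_{i=0}^{n-1}u_{y,m}^i\,x_i.
\]
Any $n$ of these maps have trivial common kernel, since their Vandermonde matrix is invertible over $R$. Identify $X$ with $B^{\mathcal Y}\times B$ and set
\[
\tau(c)(g)\coloneqq\Big(\Big(\sum_{m\in J_y}L_{y,m}\big(c(gm^{-1})\big)\Big)_{y\in\mathcal Y},\;0\Big).
\]
This algebraic cellular automaton is a group homomorphism, and it is not surjective.

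Suppose that $\tau(c)=0$, where $c$ has finite non-empty support $F$. For $g\in FD$, the set $I_g\coloneqq\{m\in D:gm^{-1}\in F\}$ is non-empty. So there are $N!$ elements $y$ for which $J_y\cap I_g$ is a singleton $\{m\}$, and each gives $L_{y,m}(c(gm^{-1}))=0$. We obtain $N!\,|FD|\geq n|F|$ distinct triples $(h,y,m)$ with $h\in F$ and $L_{y,m}(c(h))=0$. Some $h\in F$ occurs in at least $n$ of them. Then $c(h)=0$, a contradiction. Hence $\tau$ is pre-injective.
\end{example}

\section{Questions}\label{sec:questions}

In the following questions, $G$ is amenable.

\begin{question}
Does pre-injectivity imply surjectivity whenever $X$ is complete and connected?
\end{question}

\begin{question}
Does pre-injectivity imply surjectivity when $X$ is irreducible and $K$ is uncountable of characteristic $0$? In particular, does it do so for polynomial cellular automata on $(\C^n)^\Z$?
\end{question}

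\begin{question}
Does Corollary~\ref{c:prefinite} hold for irreducible complete varieties that are not projective?
\end{question}

\end{document}
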